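\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemm}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\A}{\mathcal{A}_H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp asymptotics near isolated points]{Sharp asymptotics for the Aronsson equation\\ near isolated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$ and let $H$ be any convex coercive Hamiltonian. We show that a continuous function which is an absolute minimizer in a punctured ball either is one in the whole ball, or differs from a general cone by $O(|x|/\log(1/|x|))$. The alternative persists, with a slower rate, for quasi-convex $H$ which are H\"older continuous with exponent $\alpha>1/2$, and it fails for $\alpha=1/2$. For $H\in C^2$ with $D^2H>0$ we compute the second term of the expansion. It shows that the logarithmic rate is attained by every singular solution which is not exactly a cone near the singularity. This sharpens theorems of Savin, Wang and Yu and of Julin, and is new also for infinity harmonic functions.
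\end{abstract}
\maketitle

\section{Introduction}

The study of the functionals $F(u,\Omega)=\esssup_\Omega H(Du)$ goes back to Aronsson \cite{Ar1,Ar2}. A function which minimizes $F$ on every subdomain is called an \emph{absolute minimizer}. For smooth $H$ the associated equation is
\begin{equation}\label{aronsson}
\A[u]=D^2u\,DH(Du)\cdot DH(Du)=0,
\end{equation}
and the choice $H(p)=\frac12|p|^2$ gives the infinity harmonic functions. Jensen \cite{Je} identified these, in the viscosity sense, with absolute minimizers, and Crandall, Evans and Gariepy \cite{CEG} characterized them by comparison with cones. For other Hamiltonians the same role is played by the general cones
\[
C_k(x)=\max_{H(p)\le k}p\cdot x,
\]
see \cite{GWY,CD,ACJS}.

Bhattacharya \cite{Bh} proved that a non-negative infinity harmonic function in a punctured ball has a limit at the center. Savin, Wang and Yu \cite{SWY} showed that such a singularity is either removable or conical up to an error $o(|x|)$. Julin \cite{Ju1} extended both results to $H\in C^2$ with $D^2H$ bounded above and below by positive constants. These proofs of the conical behavior use a blow-up and give no rate. To our knowledge, later work on rougher Hamiltonians, such as \cite{ACJS,PWZ}, has not treated isolated singularities.

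Here we find the optimal rate and the optimal regularity of $H$. Throughout, $n\ge2$, the isolated point is the origin, and we assume that
\begin{itemize}
\item[(a)] $H\in C(\R^n)$, $H\geq 0$ and $H(0)=0$;
\item[(b)] the sets $K_k=\{H\le k\}$ are convex and bounded;
\item[(c)] for $k>0$ the set $\{H=k\}$ has no interior points.
\end{itemize}
Every convex coercive $H$ satisfies (a)--(c) once we subtract its minimum and translate $p$, which changes $u$ by a linear function. We put
\[
a_k=\min_{|x|=1}C_k(x),\qquad A_k=\max_{|x|=1}C_k(x),\qquad \check u(x)=-u(-x).
\]
If $u$ is an absolute minimizer, so is $\check u$.

The first theorem concerns the existence of a limit. It needs no sign condition on $u$.

\begin{teor}\label{T1}
{\rm (i)} Suppose that $\limsup_{k\to\infty}A_k/a_k<\infty$. There is $\gamma=\gamma(H)>0$ such that an absolute minimizer $u$ in $B_R\setminus\{0\}$ either has a finite limit at $0$, or satisfies
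\[
\min_{\partial B_r}u\le -r^{-\gamma}\quad\text{and}\quad \max_{\partial B_r}u\ge r^{-\gamma}\qquad\text{for all small }r.
\]
{\rm (ii)} For $H(p)=|p|^2+e^{-p_1}+p_1-1$ there is an absolute minimizer in $B_1\setminus\{0\}$ with values in $[0,1]$ which has no limit at $0$.
\end{teor}

The Hamiltonian in (ii) is analytic and $D^2H\ge 2I$. Thus the upper bound on $D^2H$ cannot simply be dropped from \cite[Theorems 1.1 and 1.2]{Ju1}, and for general convex $H$ non-negativity has to be replaced by continuity at the origin. With this hypothesis we have our main result.

\begin{teor}\label{T2}
Let $H\in C^{0,\alpha}_{\rm loc}(\R^n)$ with $\frac12<\alpha\le1$. Let $u\in C(B_R)$ be an absolute minimizer in $B_R\setminus\{0\}$. Then one of the following holds:
\begin{itemize}
\item[(i)] $u$ is an absolute minimizer in $B_R$;
\item[(ii)] there are $k,c>0$ such that for all small $x\neq0$
\[
C_{k-\sigma(x)}(x)\le u(x)-u(0)\le C_k(x),\qquad \sigma(x)=c\Big(\log\frac1{|x|}\Big)^{1-2\alpha};
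\]
\item[(iii)] $\check u$ satisfies {\rm (ii)}.
\end{itemize}
In case {\rm (ii)} we have $u(x)=u(0)+C_k(x)+o(|x|)$. The theorem applies to every convex $H$, and then {\rm (ii)} gives
\begin{equation}\label{rate}
0\le C_k(x)-\big(u(x)-u(0)\big)\le \frac{c'\,|x|}{\log(1/|x|)}.
\end{equation}
For $\alpha=\frac12$ the alternative is false, even with the error $o(|x|)$.
\end{teor}

No differentiability or strict convexity is assumed. For instance, all norms are covered, and for them Theorem \ref{T1}(i) applies too. In contrast, interior $C^1$ regularity fails when a level set of $H$ contains a segment, see \cite{PWZ}.

For smooth $H$ we can identify the error in \eqref{rate}. Let $H\in C^2$ with $D^2H>0$ everywhere, and fix $k>0$. For $\theta\in\Sp$ let $p_\theta$ be the point of $\{H=k\}$ with outer normal $\theta$. The form $D^2H$ is a Riemannian metric on $\{H=k\}$. We pull it back to $\Sp$ by $\theta\mapsto p_\theta$ and call the resulting distance $d_k$.

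\begin{teor}\label{T3}
Let $H\in C^2(\R^n)$ with $D^2H>0$, and let $u$ be as in Theorem \ref{T2}{\rm (ii)}. Write $\theta=x/|x|$. There are $\rho>0$ and a non-empty closed set $\Sigma\subset\Sp$ such that, for $0<|x|\le\rho$, the equality $u(x)=u(0)+C_k(x)$ holds if and only if $\theta\in\Sigma$. Moreover
\begin{equation}\label{second}
u(x)=u(0)+C_k(x)-\frac{d_k(\theta,\Sigma)^2+o(1)}{4\,|DH(p_\theta)|}\,\frac{|x|}{\log(1/|x|)}\qquad\text{as }x\to0,
\end{equation}
uniformly in $\theta$. For every $k>0$, every non-empty closed set $\Sigma$ occurs.
\end{teor}

So either $u$ is exactly a cone near the origin, or \eqref{rate} cannot be improved for $u$. For an infinity harmonic function \eqref{second} reads
\[
u(x)=u(0)+a|x|\Big(1-\frac{\dist_{\Sp}(\theta,\Sigma)^2+o(1)}{4\log(1/|x|)}\Big),\qquad a>0.
\]
The logarithm was suggested to us by Brustad's formula \cite{Br} for the potential of a punctured square. That formula involves the heat equation, and \eqref{second} resembles Varadhan's short time asymptotics \cite{Va}. Neither result is used below.

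We do not determine the best $\gamma$ in Theorem \ref{T1}; Aronsson's unbounded solutions \cite{Ar3} show that the second alternative there does occur. Nor do we claim that the rate in Theorem \ref{T2} is optimal for $\frac12<\alpha<1$.

\medskip
\textbf{Outline of this paper.} Sections 2 and 3 collect what we need about absolute minimizers and general cones. Theorem \ref{T1} is proved in Section 4. Section 5 contains the lemmas for the other two theorems. The central one is Lemma \ref{chain}, a discrete argument which replaces the blow-up. Theorems \ref{T2} and \ref{T3} are proved in Section 6.

\section{Preliminaries}

For $k\ge0$ the cone $C_k$ is the support function of $K_k$. It is non-negative, convex, positively homogeneous, subadditive and $A_k$-Lipschitz. Since $H$ is continuous, $K_k\subset\operatorname{int}K_{k'}$ for $k<k'$. By (c), $K_k$ is the closure of $\{H<k\}$ when $k>0$. Hence for $x\ne0$ the map $k\mapsto C_k(x)$ is strictly increasing, continuous and unbounded, and the last two properties are uniform on the unit sphere. For a locally Lipschitz function $v$ in an open set $V$, mollification shows that
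\begin{equation}\label{seg}
H(Dv)\le k\text{ a.e. in }V\iff v(y)-v(x)\le C_k(y-x)\text{ whenever }[x,y]\subset V.
\end{equation}

\begin{defn}
A function $u\in W^{1,\infty}_{\rm loc}(\Omega)$ is an \emph{absolute minimizer} if $F(u,V)\le F(v,V)$ for every open $V\subset\subset\Omega$ and every $v\in W^{1,\infty}(V)\cap C(\overline V)$ with $v=u$ on $\partial V$.

A function $u\in C(\Omega)$ enjoys \emph{comparison with cones from above} if, for every open $V\subset\subset\Omega$, $k\ge0$ and $z\notin V$, the maximum of $u-C_k(\cdot-z)$ over $\overline V$ is attained on $\partial V$. It enjoys \emph{comparison from below} if the same holds for the minimum of $u+C_k(z-\cdot)$, that is, if $\check u$ enjoys comparison from above.
\end{defn}

By exhaustion, comparison also holds in any bounded open $V\subset\Omega$ on whose closure $u$ is continuous. In particular we may use it in punctured balls. Comparison in the sets $B_r(x)\setminus\{x\}$ gives a local Lipschitz bound in terms of the oscillation, and both properties are preserved under locally uniform limits.

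The next two results are known in various forms \cite{CEG,GWY,CD,ACJS}. We include the proofs because our assumptions on $H$ are weak. For $\lambda>0$, call a point $y$ \emph{$\lambda$-steep} if $u(y)-u(z)\ge C_\lambda(y-z)$ for some points $z\ne y$ arbitrarily close to $y$.

\begin{lemm}\label{steep}
Let $u$ enjoy comparison from above in $\Omega$, let $y$ be $\lambda$-steep and let $\overline B_r(y)\subset\Omega$. Then there is a $\lambda$-steep point $y'\in\partial B_r(y)$ with $u(y')-u(y)\ge C_\lambda(y'-y)$.
\end{lemm}

\begin{proof}
Let $y'$ maximize $u-C_\lambda(\cdot-y)$ on $\partial B_r(y)$, with maximum $m$. Suppose $m<u(y)$. Then for some $\mu<\lambda$ and all $z$ near $y$ we have $u-C_\mu(\cdot-z)<u(z)$ on $\partial B_r(y)$. Comparison in $B_r(y)\setminus\{z\}$ gives $u(y)-u(z)\le C_\mu(y-z)$, so $y$ is not $\lambda$-steep. Thus $m\ge u(y)$, and by comparison $m$ is the maximum over $\overline B_r(y)$. Hence $u(y')-u(z)\ge C_\lambda(y'-z)$ for all $z\in[y,y']$.
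\end{proof}

\begin{prop}\label{equiv}
A continuous function is an absolute minimizer if and only if it enjoys comparison with cones from above and from below.
\end{prop}

\begin{proof}
Let $u$ be an absolute minimizer. Suppose that $u\le b+C_k(\cdot-z)$ on $\partial V$, with $z\notin V$, and that $W=\{x\in V:u(x)>b+C_k(x-z)\}$ contains a point $x$. Then $H(Du)\le k$ a.e.\ in $W$. If $y$ is the point of $[z,x]\cap\partial W$ nearest to $x$, then \eqref{seg} gives $u(x)\le u(y)+C_k(x-y)=b+C_k(x-z)$, a contradiction. The same applies to $\check u$.

Conversely, assume both comparisons. Let $v=u$ on $\partial V$, $F(v,V)=k$ and $\lambda>k$. We claim that $u\le v$ at every $\lambda$-steep point $y_0\in V$. Apply Lemma \ref{steep} repeatedly, with radii $\dist(y_i,\partial V)$, and stop if $\partial V$ is reached. The points $y_i$ satisfy
\[
u(y_{i+1})-u(y_i)\ge C_\lambda(y_{i+1}-y_i)\ge v(y_{i+1})-v(y_i).
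\]
As $u$ is bounded, the steps have finite total length. So the sequence ends at, or converges to, a point of $\partial V$. Summation proves the claim.

Suppose now that $u(y)-u(x)>C_\lambda(y-x)$ for some $[x,y]\subset V$. Let $y'$ maximize $u-C_\lambda(\cdot-x)$ on $[x,y]$, and let $x'$ minimize it on $[x,y']$. Then $y'$ is $\lambda$-steep for $u$, and $-x'$ is $\lambda$-steep for $\check u$. By the claim, $v(y')-v(x')\ge u(y')-u(x')>C_\lambda(y'-x')$, contrary to \eqref{seg}. Letting $\lambda\to k$ we get $F(u,V)\le k$.
\end{proof}

We quote two further results.

\begin{teor}[\cite{CDP,Ju2}]\label{exist}
If $\Omega$ is a bounded domain and $\psi$ is Lipschitz on $\R^n$, there is an absolute minimizer $u\in C(\overline\Omega)$ in $\Omega$ with $u=\psi$ on $\partial\Omega$.
\end{teor}

\begin{teor}[\cite{GWY}]\label{visc}
If $H\in C^2$ and $D^2H>0$, the absolute minimizers are the viscosity solutions of \eqref{aronsson}. In particular, for $v\in C^2$ we have $\A[v]\ge0$ at local maxima of $u-v$ and $\A[v]\le0$ at local minima.
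\end{teor}

\section{About general cones}

The regularity of $H$ enters Theorem \ref{T2} only through the following estimate.

\begin{lemm}\label{gap}
Let $\omega$ be the modulus of continuity of $H$ on $K_k$. For $0\le\mu\le\lambda\le k$ and $x\ne0$,
\[
\lambda-\mu\le\omega\Big(\frac{C_\lambda(x)-C_\mu(x)}{|x|}\Big).
\]
\end{lemm}

\begin{proof}
Let $\delta$ be the argument of $\omega$, and take $p\in K_\mu$ with $p\cdot x=C_\mu(x)$. The point $q=p+\delta x/|x|$ satisfies $q\cdot x=C_\lambda(x)$, so $H(q)\ge\lambda$. Thus $H=\lambda$ at some point of $[p,q]$, and this point lies in $K_k$.
\end{proof}

For the rest of this section let $H\in C^2$ and $D^2H>0$. For $k>0$ and $x\neq0$ the maximum defining $C_k(x)$ is attained at exactly one point $p=p(k,x)$. It is determined, together with a multiplier $\tau=\tau(k,x)>0$, by
\begin{equation}\label{lagr}
H(p)=k,\qquad \tau\,DH(p)=x.
\end{equation}
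In particular $p(k,\theta)=p_\theta$ and $\tau(k,\theta)=1/|DH(p_\theta)|$.

\begin{prop}\label{smooth}
{\rm (i)} The function $C(k,x)=C_k(x)$ is of class $C^2$ for $k>0$, $x\ne0$, with $C_x=p$ and $\partial_kC=\tau$. Moreover $C_{xx}x=0$, $\tau_x\cdot x=\tau$, and
\begin{equation}\label{inv}
\tau\,C_{xx}D^2H(p)\,\xi+\tau^{-1}(x\cdot\xi)\,\tau_x=\xi\qquad\text{for all }\xi\in\R^n.
\end{equation}
{\rm (ii)} If $x,y\ne0$ and $C_k(x+y)=C_k(x)+C_k(y)$, then $y$ is a positive multiple of $x$.

\noindent{\rm (iii)} The metric defining $d_k$ is continuous, and its dual norm at $\theta$ is given by
\[
|\xi|_*^2=\tau(k,\theta)^2\,D^2H(p_\theta)\,\xi\cdot\xi,\qquad \xi\perp\theta .
\]
\end{prop}

\begin{proof}
(i) The linearization of \eqref{lagr} in $(p,\tau)$ is injective because $D^2H>0$ and $DH(p)\neq0$. So $p$ and $\tau$ are $C^1$. From $C=p\cdot x$ we get $dC=p\cdot dx+\tau DH(p)\cdot dp=p\cdot dx+\tau\,dk$. The next two identities express homogeneity, and \eqref{inv} is the $x$-derivative of $\tau DH(p)\cdot\xi=x\cdot\xi$.

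(ii) The point $p(k,x+y)$ is the maximizer for both $x$ and $y$. Now use \eqref{lagr}.

(iii) Let $T$ be the restriction of the form $D^2H(p_\theta)$ to $\theta^\perp$. Differentiating \eqref{lagr} along the sphere gives $\tau T\,dp=d\theta$. Hence the metric is $T\,dp\cdot dp=\tau^{-2}T^{-1}d\theta\cdot d\theta$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\textbf{Proof of part (i).} As in \cite{Bh,Ju1}, the tool is Harnack's inequality on spheres. By assumption there is $M\geq1$ such that for each $s\ge0$ some $k$ satisfies $a_k\ge s$ and $A_k\le M(s+1)$.

Let $v$ be an absolute minimizer which is non-negative for $r/2\le|x|\le3r/2$. For $|x|=r$ take $s=2v(x)/r$ and compare in $B_{r/2}(x)\setminus\{x\}$. In this ball we get
\[
v(y)\ge v(x)-C_k(x-y)\ge v(x)-\tfrac{2M}{r}\big(v(x)+\tfrac r2\big)|x-y|.
\]
Integrating along great circles, we obtain with $Q=e^{2\pi M}$
\begin{equation}\label{harnack}
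\max_{\partial B_r}v\le Q\Big(\min_{\partial B_r}v+\frac r2\Big).
\end{equation}
Comparison with $C_0$ in an annulus $U=\{r<|x|<r'\}$ gives
\begin{equation}\label{maxp}
\min_{\partial U}u-A_0r'\le u\le\max_{\partial U}u+A_0r'\qquad\text{in }U.
\end{equation}
Decreasing $R$, we may assume that $u$ is continuous up to $\partial B_R$.

\emph{Case 1: $u$ is bounded on one side.} We may assume $u\ge0$. Let $b=\liminf_{x\to0}u(x)$, and suppose first that $b=\infty$. For each $k$, comparison in annuli with small inner radius gives $u(x)+C_k(-x)\ge a_kR$. Choose $|x|=R/2$ with $C_k(-x)=a_kR/2$. Then $\max_{\partial B_{R/2}}u\ge a_kR/2$ for all $k$, which is absurd. So $b<\infty$.

Take $x_j\to0$ with $u(x_j)\to b$. Put $r_j=|x_j|$ and $b_j=\inf_{0<|x|\le2r_j}u$, so that $b_j\to b$. By \eqref{harnack} for $v=u-b_j$ we have $\max_{\partial B_{r_j}}u\to b$. Now \eqref{maxp} between these spheres gives $\limsup_{x\to0}u\le b$.

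\emph{Case 2: $u$ is unbounded on both sides.} Then $\mu(r)=\max_{r\le|x|\le R}(-u)$ tends to infinity as $r\to0$. For small $r$, \eqref{maxp} gives $\min_{\partial B_r}u\le-\mu(r)+A_0R$ and $\max_{\partial B_r}u\ge0$. So \eqref{harnack} for $v=u+\mu(r/2)$ yields
\[
\mu(r/2)\le Q\big(\mu(r/2)-\mu(r)+A_0R+R\big).
\]
Since $Q/(Q-1)>1+1/Q$, it follows that $\mu(r/2)\ge(1+1/Q)\mu(r)$ for small $r$. Thus $\mu(r)\ge cr^{-2\gamma}$, where $4^\gamma=1+1/Q$. This proves the bound for the minimum. The bound for the maximum follows by considering $\check u$. \qed

\medskip
\textbf{Proof of part (ii).} For $j\ge1$ let $k_j=H(2^je_1)\le2\cdot4^j$ and $\beta_j=C_{k_j}(-e_1)$. Then $C_{k_j}(x)\ge2^jx_1$. From $H(-\beta_je_1)=k_j$ we get $e^{\beta_j}\le4^{j+1}$, so $\beta_j\le 2j+2$. Define
\[
z_j=-2^{-j}e_1,\qquad c_j=\sum_{i\ge j}2^{-i}\beta_{i+1},\qquad w_j=c_j+C_{k_j}(\cdot-z_j),\qquad w=\inf_jw_j .
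\]
Then $c_j\to0$, and $w_j\to\infty$ locally uniformly in $\R^n\setminus\{0\}$. Hence $w$ is locally Lipschitz there. Moreover $w\ge0$, we have $w\ge1$ where $x_1\ge0$, and
\begin{equation}\label{hidden}
w_{j+1}(z_j)=c_{j+1}+2^{-j-1}\beta_{j+1}<c_j=w_j(z_j).
\end{equation}
The function $\psi=\min\{w,1\}$ satisfies $1-w(-x)\le\psi(x)\le w(x)$, as one sees separately for $x_1\ge0$ and $x_1\le0$.

Let $u_\delta$ be an absolute minimizer in $U=\{\delta<|x|<1\}$ with boundary values $\psi$. Since $C_0=0$, we have $0\le u_\delta\le1$. We claim that $u_\delta\le w$. Otherwise $m=\max_j\max_{\overline U}(u_\delta-w_j)$ is positive, and it is attained for some $j$. By comparison in $U\setminus\{z_j\}$ we must have $z_j\in U$ and $u_\delta(z_j)-w_j(z_j)=m$. Then \eqref{hidden} gives $u_\delta(z_j)-w_{j+1}(z_j)>m$, a contradiction. The same argument applies to $1+\check u_\delta$. Thus
\[
1-w(-x)\le u_\delta(x)\le w(x).
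\]
A subsequence of $u_\delta$ converges locally uniformly to an absolute minimizer $u$ in $B_1\setminus\{0\}$. It satisfies $u(z_j)\le c_j$ and $u(-z_j)\ge1-c_j$, so it has no limit at $0$. \qed

\section{Lemmas}

In this section $u\in C(B_R)$ is an absolute minimizer in $B_R\setminus\{0\}$ and $u(0)=0$. Let $k^+(r)$ be the least $k\ge0$ such that $u\le C_k$ on $\partial B_r$. By comparison $u\le C_{k^+(r)}$ in $B_r$. Hence $k^+(r)$ is non-decreasing and has a limit $k^+$ as $r\to0$. Let $k^-(r)$ and $k^-$ be the same quantities for $\check u$. Then
\begin{equation}\label{kpm}
-C_{k^-(r)}(-x)\le u(x)\le C_{k^+(r)}(x)\qquad\text{in }\overline B_r .
\end{equation}

\begin{lemm}\label{remov}
If $k^+=k^-$, then $u$ is an absolute minimizer in $B_R$.
\end{lemm}

\begin{proof}
Suppose that comparison from above fails in $B_R$ for some $V$, $z$ and $k$. Then it also fails for $V$, $z$ and some $k'>k$. Since it holds in $V\setminus\{0\}$, we have $0\in V$, and for $\lambda=k,k'$ the maximum of $u-C_\lambda(\cdot-z)$ is attained at $0$. That is,
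\[
u(x)\le C_\lambda(x-z)-C_\lambda(-z)\qquad\text{in }V.
\]
For $\lambda=k$ the right side is at most $C_k(x)$, so $k^+\le k$. For $\lambda=k'$ and $x=tz$ with small $t>0$ it equals $-C_{k'}(-x)$, so $k^-\ge k'$. Hence $k^+<k^-$. In the same way, a failure of comparison from below implies $k^-<k^+$. Now apply Proposition \ref{equiv}.
\end{proof}

In the next two lemmas we assume that $k:=k^+>k^-$, and we fix $\ell\in(k^-,k)$. The first of them compares $u$ with a cone whose graph passes through the singular point, an idea which is also used in \cite[Lemma 5.4]{Ju1}.

\begin{lemm}\label{star}
For all sufficiently small $\rho>0$ the following hold.
\begin{itemize}
\item[(i)] If $\lambda\in[\ell,k+1]$, $x\in\overline B_\rho$ and $u(x)\ge C_\lambda(x)$, then
\[
u(y)\ge C_\lambda(x)-C_\lambda(x-y)\qquad\text{for all }y\in\overline B_\rho .
\]
In particular $u(tx)\ge C_\lambda(tx)$ for $0\le t\le1$.
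\item[(ii)] $u\le C_k$ in $\overline B_\rho$, with equality at some point of $\partial B_\rho$.
\end{itemize}
\end{lemm}

\begin{proof}
Fix $r$ with $k^-(r)<\ell$. If $\rho<r$ is small, then for $|x|\le\rho$, $|y|=r$ and $\lambda\in[\ell,k+1]$,
\[
C_\lambda(x)-C_\lambda(x-y)\le2A_{k+1}\rho-C_\ell(-y)\le-C_{k^-(r)}(-y)\le u(y).
\]
The inequality in (i) also holds at $y=0$ and at $y=x$. So (i) follows by comparison from below in $B_r\setminus\{0,x\}$.

If $u(x)>C_k(x)$ for some $x\in\overline B_\rho$, then $u(x)\geq C_\lambda(x)$ for some $\lambda\in(k,k+1]$. By (i) this persists on $[0,x]$, so $k^+\ge\lambda$, which is false. Finally, if $u<C_k$ on $\partial B_\rho$, then $k^+(\rho)<k$, which is false as well.
\end{proof}

We now move the inequality $u\ge C_\lambda$ from one direction to another in $N$ steps, halving the distance to the origin at each step. The loss in one step is a second difference of a cone. It need not be small when the cone has edges, but the losses telescope.

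\begin{lemm}\label{chain}
Suppose that $|H(p)-H(q)|\le\Lambda|p-q|^\alpha$ on $K_k$, where $0<\alpha\le1$. Let $x,z\in\overline B_\rho$ with $d=\dist(0,[x,z])>0$, let $\lambda\in(\ell,k]$, and assume that $u(x)\ge C_\lambda(x)$. For an integer $N\ge1$ put
\[
\sigma=\Lambda\Big(\frac{2A_k|z-x|}{d}\Big)^\alpha N^{1-2\alpha}.
\]
If $\sigma<\lambda-\ell$, then $u(2^{-N}z)\ge C_{\lambda-\sigma}(2^{-N}z)$.
\end{lemm}

\begin{proof}
Let $x_i=x+\frac iN(z-x)$ for $-1\le i\le N$. We define levels $\lambda=\lambda_0\ge\lambda_1\ge\dots\ge\lambda_N\ge\ell$ and write
\[
b_i=C_{\lambda_i}(x_i)-C_{\lambda_i}(x_{i-1}).
\]
Given $\lambda_i$, let $\lambda_{i+1}$ be the least number in $[\ell,\lambda_i]$ such that
\begin{equation}\label{rec}
C_{\lambda_{i+1}}(x_{i+1})\ge C_{\lambda_i}(x_i)+b_i .
\end{equation}
It exists because $\lambda_i$ itself qualifies, by the convexity of $C_{\lambda_i}$. Subtracting $C_{\lambda_{i+1}}(x_i)$ from \eqref{rec} gives
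\[
b_{i+1}-b_i\ge C_{\lambda_i}(x_i)-C_{\lambda_{i+1}}(x_i)=:\delta_i|x_i|\geq 0 .
\]
Since $|b_i|\le A_k|z-x|/N$ and $|x_i|\geq d$ for $0\le i\le N$, summation yields
\begin{equation}\label{tele}
\sum_{i=0}^{N-1}\delta_i\le\frac{2A_k|z-x|}{Nd}.
\end{equation}
By Lemma \ref{gap} and H\"older's inequality,
\[
\lambda-\lambda_N\le\Lambda\sum_{i=0}^{N-1}\delta_i^\alpha\le\Lambda N^{1-\alpha}\Big(\sum_{i=0}^{N-1}\delta_i\Big)^\alpha\le\sigma .
\]
In particular all $\lambda_i$ exceed $\ell$. By their minimality, \eqref{rec} is an equality for every $i$.

Let $y_i=2^{-i}x_i$. We show by induction that $u(y_i)\ge C_{\lambda_i}(y_i)$. For $i=0$ this is the assumption. Since $y_i-y_{i+1}=2^{-i-1}x_{i-1}$, Lemma \ref{star}(i) gives
\[
u(y_{i+1})\ge2^{-i-1}\big(2C_{\lambda_i}(x_i)-C_{\lambda_i}(x_{i-1})\big)=2^{-i-1}\big(C_{\lambda_i}(x_i)+b_i\big)=C_{\lambda_{i+1}}(y_{i+1}).
\]
The case $i=N$ proves the lemma.
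\end{proof}

The last two lemmas are needed only for Theorem \ref{T3}. In both, $H\in C^2$, $D^2H>0$, and $k>0$ is arbitrary.

\begin{lemm}\label{ray}
Let $\Omega\ni0$ be open and convex, and let $v\le C_k$ be an absolute minimizer in $\Omega\setminus\{0\}$. If $v(x)=C_k(x)$ at some $x\in\Omega\setminus\{0\}$, then $v(tx)=C_k(tx)$ for all $t\ge1$ with $tx\in\Omega$.
\end{lemm}

\begin{proof}
For $0<s<1$ we have $v(x)-v(sx)\ge C_k(x-sx)$, so $x$ is $k$-steep. For every small $r$, Lemma \ref{steep} gives $x'\in\partial B_r(x)$ with
\[
C_k(x')\ge v(x')\ge C_k(x)+C_k(x'-x)\ge C_k(x').
\]
By Proposition \ref{smooth}(ii), $x'=(1+r/|x|)x$. So the equality $v=C_k$ propagates outward along the ray. The set where it holds is closed, and the lemma follows.
\end{proof}

From now on we use the coordinates $x=\rho e^{-t}\theta$, and $\nabla$ denotes the gradient on $\Sp$.

\begin{lemm}\label{test}
Let $\Psi(s,\theta)$ be of class $C^2$ near a compact set $E\subset\R\times\Sp$. For small $\eps>0$ put
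\[
v_\eps(x)=C_{\kappa(x)}(x),\qquad\kappa(x)=k-\eps\big(\Psi(\eps t,\theta)+c\big).
\]
Then, as $\eps\to0$,
\[
|x|\,\A[v_\eps](x)=\frac{\eps^2}{\tau(k,\theta)}\Big(\Psi_s+|\nabla\Psi|_*^2+o(1)\Big),
\]
where the derivatives of $\Psi$ are taken at $(\eps t,\theta)$. This holds uniformly for $(\eps t,\theta)\in E$ and for constants $c$ in a bounded set.
\end{lemm}

\begin{proof}
The scaling $v\mapsto v(r\,\cdot)/r$ only shifts $t$, so we may assume $|x|=1$. We evaluate $p$, $\tau$ and the derivatives of $C$ at $(\kappa(x),x)$, and put
\[
\nu=x\cdot D\kappa,\qquad G=D^2H(p)D\kappa\cdot D\kappa .
\]
Since $x\cdot D=-\partial_t$, we have $\nu=\eps^2\Psi_s$, $D\nu=O(\eps^2)$ and $x\cdot D\nu=O(\eps^3)$. Also $D\kappa=-\eps\nabla\Psi+O(\eps^2)$ and $D^2\kappa=O(\eps)$. From $D\nu=D\kappa+D^2\kappa\,x$ we get
\begin{equation}\label{hess}
D^2\kappa\,x=-D\kappa+O(\eps^2),\qquad D^2\kappa\,x\cdot x=-\nu+O(\eps^3).
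\end{equation}
By Proposition \ref{smooth}, $Dv_\eps=p+\tau D\kappa$ and
\[
D^2v_\eps=C_{xx}+\tau_x\otimes D\kappa+D\kappa\otimes\tau_x+\partial_k\tau\,D\kappa\otimes D\kappa+\tau D^2\kappa .
\]
By \eqref{lagr},
\[
q:=DH(Dv_\eps)=\frac x\tau+e,\qquad e=\tau D^2H(p)D\kappa+o(\eps).
\]
Thus $D\kappa\cdot e=\tau G+o(\eps^2)$, $D\kappa\cdot q=\nu/\tau+\tau G+o(\eps^2)$ and $\tau_x\cdot q=1+O(\eps)$. Formula \eqref{inv} with $\xi=D\kappa$ gives $C_{xx}e=D\kappa+o(\eps)$. Using also $C_{xx}x=0$ and \eqref{hess}, we find that up to errors $o(\eps^2)$
\begin{align*}
C_{xx}q\cdot q&=\tau G, & 2(\tau_x\cdot q)(D\kappa\cdot q)&=2\nu/\tau+2\tau G,\\
\partial_k\tau\,(D\kappa\cdot q)^2&=0, & \tau D^2\kappa\,q\cdot q&=-\nu/\tau-2\tau G .
\end{align*}
The sum is $\tau^{-1}(\nu+\tau^2G)$. Since $\kappa=k+O(\eps)$, Proposition \ref{smooth}(iii) gives $\tau^2G=\eps^2|\nabla\Psi|_*^2+o(\eps^2)$.
\end{proof}

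\section{Proof of Theorems \ref{T2} and \ref{T3}}

\textbf{Proof of Theorem \ref{T2}.} We may assume $u(0)=0$. If $k^+=k^-$, then (i) holds by Lemma \ref{remov}. Replacing $u$ by $\check u$ if necessary, we assume $k=k^+>k^-$ and prove (ii).

Lemma \ref{star}(ii) gives the upper bound and a point $x_*\in\partial B_\rho$ with $u(x_*)=C_k(x_*)$. Put $\sigma_N=\Lambda(4A_k)^\alpha N^{1-2\alpha}$. Since $\alpha>\frac12$, we have $2\sigma_N<k-\ell$ for large $N$.

Let $z\in\partial B_\rho$. As $n\ge2$, there is $z'\in\partial B_\rho$ which makes an angle at most $\pi/2$ with both $x_*$ and $z$. For a chord subtending such an angle, the ratio of its length to its distance from the origin is at most $2$. We apply Lemma \ref{chain} first to $[x_*,z']$ and then to $[2^{-N}z',2^{-N}z]$. This gives $u\ge C_{k-2\sigma_N}$ at $4^{-N}z$. By Lemma \ref{star}(i),
\[
u\ge C_{k-2\sigma_N}\qquad\text{in }\overline B_{4^{-N}\rho}.
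\]
Taking $N=\lfloor\log_4(\rho/|x|)\rfloor$ proves (ii). The error is $o(|x|)$ by the continuity of $k\mapsto C_k$. A convex $H$ is locally Lipschitz and satisfies $C_{tk}\ge tC_k$ for $0\le t\le1$, which gives \eqref{rate}.

It remains to give the counterexample for $\alpha=\frac12$. It imitates the Tait--Kneser picture of a curve which is tangent to a nested family of its osculating circles, see \cite{GTT}. Let $h(s)=s|s|$ and define
\[
C_k(x)=|x|\Big(1+\eta\,h\Big(k-1-\frac{x_1^2}{|x|^2}\Big)\Big),\qquad1\le k\le2 .
\]
Put $C_k=kC_1$ for $0\le k\le1$ and $C_k=\frac k2C_2$ for $k\ge2$. We have $h\in C^{1,1}$. So for $1\le k\le 2$ and $x\neq0$, the Hessian of $C_k-|x|$ annihilates $x$ and is $O(\eta/|x|)$, uniformly in $k$. For small $\eta\in(0,\frac12)$ each $C_k$ is therefore convex, and it is the support function of a compact convex set $K_k$. Define
\[
H(p)=\min\{k\ge0:p\in K_k\}.
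\]
From $h(s+\delta)-h(s)\ge\delta^2/2$ we get $C_{k+\delta}(x)-C_k(x)\ge c\delta^2|x|$ for $0<\delta\le1$ and all $k$. Thus $K_k+B_{c\delta^2}\subset K_{k+\delta}$, and $H\in C^{0,1/2}_{\rm loc}$. Since $C_k$ is continuous in $k$, we have $\{H=k\}\subset\partial K_k$. So (a)--(c) hold. In addition $H$ is even and $A_k\le3a_k$.

Let $u(x)=|x|$. For $\theta\in\Sp$ and $\kappa=1+\theta_1^2$ we have $C_\kappa(\theta)=1$ and $DC_\kappa(\theta)=\theta$, because $h(0)=h'(0)=0$. Hence $H(\theta)\le\kappa$. Suppose that $V\subset\subset\R^n\setminus\{0\}$, $v=u$ on $\partial V$ and $F(v,V)=\mu$. Given $x=|x|\theta\in V$, apply \eqref{seg} to $v$ on the maximal radial segment in $V$ through $x$. This gives $C_\mu(\theta)\ge1$, so $\mu\ge\kappa\ge H(Du(x))$. Therefore $u$ is an absolute minimizer in $\R^n\setminus\{0\}$.

It is not an absolute minimizer in a ball around $0$, as a constant competitor shows. Finally, $C_k(\theta)=1$ only if $k=1+\theta_1^2$, and $\check u\le0$. So neither $u$ nor $\check u$ has the form $C_k+o(|x|)$. \qed

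\medskip
\textbf{Remark.} The threshold is exact for general moduli too. The modulus $\omega$ of $H$ on the convex set $K_k$ satisfies $\omega(\delta)\le(1+N^2\delta)\,\omega(N^{-2})$. By \eqref{tele}, Lemma \ref{chain} therefore holds with
\[
\sigma=\big(1+2A_k|z-x|/d\big)\,N\omega(N^{-2}).
\]
Hence the alternative holds with error $o(|x|)$ as soon as $\liminf_{\delta\to0}\omega(\delta)/\sqrt\delta=0$ on each $K_k$.

\medskip
\textbf{Proof of Theorem \ref{T3}.} Let $u(0)=0$. In case (ii) we have $k^+=k$ and $k^-=0$, so Section 5 applies. We choose $\rho$ so small that also $u\ge C_\ell$ in $\overline B_\rho$. By Lemmas \ref{star} and \ref{ray}, the set $\{u=C_k\}\cap\overline B_\rho$ is a union of full radii. Their directions form a non-empty closed set $\Sigma$.

For $t\ge0$ define the continuous function $\phi(t,\theta)\ge0$ by
\[
u(x)=C_{k-\phi(t,\theta)}(x),\qquad x=\rho e^{-t}\theta .
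\]
By Theorem \ref{T2} with $\alpha=1$, the function $t\phi$ is bounded. Recall that $\partial_kC=\tau$ and $\tau(k,x)=|x|/|DH(p_\theta)|$. So \eqref{second} follows once we show that
\begin{equation}\label{goal}
t\,\phi(t,\theta)\to\tfrac14d_k(\theta,\Sigma)^2\qquad\text{uniformly as }t\to\infty .
\end{equation}

\textbf{Step 1: the upper bound.} We use the half-relaxed limits of Barles and Perthame \cite{BP}. The function
\[
f(\theta)=\limsup_{t\to\infty,\ \theta'\to\theta}t\,\phi(t,\theta')
\]
is non-negative, bounded and upper semicontinuous. Let $\theta_0\in\Sigma$ and $|\theta-\theta_0|\le1$. Apply Lemma \ref{chain} to $[\rho\theta_0,\rho\theta]$ with $\alpha=1$ and $N=\lfloor t/\log2\rfloor$. Together with Lemma \ref{star}(i), it gives $\phi(t,\theta)\le c|\theta-\theta_0|/t$ for large $t$. Hence $f=0$ on $\Sigma$.

We claim that $|\nabla f|_*^2\le f$ in the viscosity sense. Let $\chi\in C^2(\Sp)$ touch $f$ from above at a point $\theta_1$, and put
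\[
\Psi(s,\theta)=\chi(\theta)/s+(s-1)^2+|\theta-\theta_1|^4 .
\]
The upper half-relaxed limit of $\phi_\eps(s,\theta)=\eps^{-1}\phi(s/\eps,\theta)$ as $\eps\to0$ is $f(\theta)/s$. The function $f(\theta)/s-\Psi$ has a strict local maximum at $(1,\theta_1)$. So along a sequence $\eps\to0$, the functions $\phi_\eps-\Psi$ have local maxima at points tending to $(1,\theta_1)$, with bounded values $c=c(\eps)$. At the corresponding points $x$, the function $v_\eps$ of Lemma \ref{test} touches $u$ from below. Thus $\A[v_\eps]\le0$ there, by Theorem \ref{visc}. In the limit, Lemma \ref{test} gives
\[
0\ge\big(\Psi_s+|\nabla\Psi|_*^2\big)(1,\theta_1)=-f(\theta_1)+|\nabla\chi(\theta_1)|_*^2 ,
\]
as claimed.

For $\eta>0$ the function $g=2\sqrt{f+\eta}$ is therefore a bounded viscosity subsolution of $|\nabla g|_*\le1$. Such a function is Lipschitz and satisfies the inequality almost everywhere. The metric is continuous, so mollification shows that $g$ is $1$-Lipschitz for $d_k$. Letting $\eta\to0$ we obtain $f\le\frac14d_k(\cdot,\Sigma)^2$. By the definition of $f$ and compactness, this is the upper bound in \eqref{goal}, uniformly in $\theta$.

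\textbf{Step 2: the lower bound.} Fix $\eta\in(0,1)$. Mollifying $(1-\eta')(d_k(\cdot,\Sigma)-\eta')^+$ with small $\eta'>0$, we find a smooth $\chi\ge0$ which vanishes near $\Sigma$ and satisfies $|\nabla\chi|_*\le1$ and $\chi\ge d_k(\cdot,\Sigma)-\eta$. Put
\[
\Psi(s,\theta)=\frac{\chi(\theta)^2}{4(s+\eta)}-\frac{\eta}{2-s},\qquad0\le s<2 .
\]
Then $\Psi_s+|\nabla\Psi|_*^2\le-\eta/4$. Choose $s_1\in(1,2)$ with $\Psi(s_1,\cdot)<0$. On the support of $\chi$ the function $\phi(0,\cdot)$ has a positive lower bound, and outside it $\Psi<0$. Hence for small $\eps$,
\[
\phi(t,\theta)>\eps\Psi(\eps t,\theta)\qquad\text{for }t=0\text{ and }t=s_1/\eps .
\]
Suppose that $\phi(t,\theta)-\eps\Psi(\eps t,\theta)$ had a negative minimum $\eps c$ on $[0,s_1/\eps]\times\Sp$. It would be attained at an interior point, and $-\max\Psi\le c<0$ because $\phi\ge0$. At that point $v_\eps$ would touch $u$ from above, so $\A[v_\eps]\ge0$. For small $\eps$ this contradicts Lemma \ref{test}. Thus $\phi\ge\eps\Psi$, and at $t=1/\eps$ we obtain
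\[
t\,\phi(t,\theta)\ge\frac{\chi(\theta)^2}{4(1+\eta)}-\eta\qquad\text{for all large }t\text{ and all }\theta .
\]
Since $\eta$ is arbitrary, \eqref{goal} is proved.

\textbf{Step 3: every $\Sigma$ occurs.} Let $k>0$ and let $\Sigma\subset\Sp$ be closed and non-empty. Put $\Omega=\{C_k<1\}$, $\Sigma'=\{z\in\partial\Omega:z/|z|\in\Sigma\}$ and
\[
\psi(x)=\max_{z\in\Sigma'}\big(1-C_k(z-x)\big)^+ .
\]
Then $0\le\psi\le C_k$, and $\psi=C_k$ on the segments $[0,z]$ with $z\in\Sigma'$. On $\partial\Omega\setminus\Sigma'$ we have $\psi<1$.

Let $u$ be an absolute minimizer in $\Omega\setminus\{0\}$ with boundary values $\psi$, given by Theorem \ref{exist}. Comparison with cones gives $\psi\le u\le C_k$. Hence $k^+=k$ and $k^-=0$, so $u$ satisfies Theorem \ref{T2}(ii), and $u=C_k$ in the directions of $\Sigma$. By Lemma \ref{ray}, equality in any other direction would extend to a point of $\partial\Omega\setminus\Sigma'$, where $u<1$. So the contact directions of $u$ are exactly $\Sigma$. \qed

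\end{document}
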